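# Mark-Specific Proportional Hazards Models for Recurrent Events with Unrestricted Frailty and Feedback: Identification and Efficient Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

A patient given a large opioid dose may refill sooner because of the dose, or because patients in lasting pain both receive large doses and refill often. Separating these explanations requires a gap-time model whose covariates react to past events and to an unobserved frailty. Existing methods that leave this feedback unrestricted use a parametric baseline hazard and a scalar frailty. We remove both restrictions in the mark-specific proportional hazards model with finite follow-up. The frailty is an unspecified random function of the mark, either constant in time or evolving as a martingale. We characterize the identified set exactly, and use a maximum principle to prove point identification when extreme covariate values are reached and are not both absorbing. We then construct an asymptotically normal estimator with a consistent variance estimator. Its rate is that of the frailty-free model: $\sqrt{nh}$ for continuous marks and $\sqrt n$ for finitely many. At bounded, time-constant frailties it attains the local minimax bound of the model.

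## 1 Introduction

Post-surgical opioid prescribing is adaptive. The dose chosen at one refill depends on how quickly the patient returned and on signs of pain that records omit. That dose may in turn change the timing and size of the next refill. A dosing policy should be based on this last effect, which must be separated from the selection of patients into doses. Heckman and Borjas (1980) posed the same problem for unemployment spells.

Gap-time methods in biostatistics restrict either the feedback or the frailty. Wang and Chang (1999) and Huang and Chen (2003) allow arbitrary heterogeneity but require exchangeable gaps. Yang, Zeng, Bicket and Li (2025) combined that approach with the continuous-mark model of Sun, Gilbert and McKeague (2009) to study refill dosage. They left open the inclusion of random effects and the influence of a mark on later gaps. The dynamic models reviewed by Peña (2006) permit such influence, but use a parametric frailty that does not directly drive the covariates.

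Related work treats the frailty as a fixed effect. Chamberlain (1985), Ridder and Tunalı (1999) and Horowitz and Lee (2004) eliminate it by comparing spells within a subject, which requires covariates that do not react to earlier durations. Honoré (1993) and Horny and Picchio (2010) identify lagged duration effects, but do not treat covariates chosen in response to the frailty. The closest results are those of Bonhomme, Dano and Graham (2025), who follow Woutersen (2000) in allowing feedback and characterize all moment conditions robust to it. Their duration model has a scalar frailty, a fixed number of completed spells and a parametric baseline. They prove point identification in the Weibull case.

We treat both extensions proposed by Yang et al. together. Our model specifies no parametric form for the baseline hazard, the frailty law or the feedback mechanism. Follow-up is finite and may depend on the frailty. To our knowledge, the identification and root-$n$ estimation results are new even without marks.

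Our moment conditions are a continuous-time version of the quasi-differences of Chamberlain (2022) and Wooldridge (1997) and of the forward deviations of Arellano and Bover (1995). The estimator uses sieve minimum distance (Ai and Chen, 2003) and ridge weighting (Carrasco and Florens, 2000). Well-posed integral equations play a similar role for additive dynamic panels in Su and Lu (2013). The main new ingredients are a maximum principle for identification and instruments that keep the problem well posed up to the end of follow-up.

Section 2 gives the model, the estimator and the theorems. Section 3 examines the identifying condition through examples, and Section 4 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Methodology

### 2.1 Mark-Specific Hazards with Frailty and Feedback

We observe $n$ independent, identically distributed patients and usually omit the patient index. A patient is followed until $C\in(0,\tau]$ and has $M<\infty$ events, at times $S_1<\dots<S_M\le C$. Put $S_0=0$, $S_j=\infty$ for $j>M$, and $T_j=S_j-S_{j-1}$ for $j\le M+1$.

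Event $j$ has a mark $V_j$, which lies in $[0,1]$ (*continuous marks*) or in a finite set (*finite marks*). Accordingly, $du$ denotes Lebesgue or counting measure. The counting measure of the pairs $(S_j,V_j)$ is $N(ds,du)$.

The covariate $X_j\in\mathbb R^p$ is set at the start of gap $j$. It may contain earlier marks, earlier gap times and their interactions with a baseline vector $Z$. For $S_{j-1}<s\le S_j\wedge C$, write $B(s)=s-S_{j-1}$ and $X(s)=X_j$.

The observed history $\mathcal H_s$ is generated by $(C,Z,X_1)$ and the triples $(S_j,V_j,X_{j+1})$ with $S_j\le s$. A larger filtration $\mathcal F_s$ also contains unobserved information. Both satisfy the usual conditions. The model states that, for $s\le C$, the $\mathcal F$-intensity of $N$ is

$$
\gamma_{s-}(u)\,\rho_s(u),\qquad \rho_s(u)=\lambda_0(B(s),u)\,e^{\beta(u)^{\mathsf T}X(s)},\qquad \gamma_s(u)=\mathbb E[\gamma(u)\mid\mathcal F_s]. \tag{1}
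$$

Here $\gamma(u)$ is a positive, integrable, $\mathcal F_\tau$-measurable variable, jointly measurable in $u$. The frailty is *time-constant* if $\gamma$ is $\mathcal F_0$-measurable, and is otherwise a positive martingale.

The law of $X_{j+1}$ given the preceding observed and unobserved history is unrestricted. So is the dependence of $(C,Z,X_1)$ on the initial frailty. Because $C$ is $\mathcal F_0$-measurable, follow-up cannot react to the events themselves. Any factor of $\lambda_0$ that depends only on $u$ can be moved into $\gamma(u)$.

### 2.2 Balanced Estimating Equations for Estimation

Call an $\mathcal H$-predictable process $H$ *balanced* if $\int_0^C H_s\,ds=0$ almost surely. For such $H$ and a mark weight $k$, subject to integrability, (1) gives

$$
\mathbb E\iint k(u)\frac{H_s}{\rho_s(u)}N(ds,du)
=\mathbb E\Big[\int k(u)\gamma(u)\,du\int_0^C H_s\,ds\Big]=0. \tag{2}
$$

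This holds for every frailty law and every feedback mechanism.

We build balanced processes as follows. Put $D_j=C-S_{j-1}$, and let $\bar\varphi(t,t')$ be the average of $\varphi\in L^2[0,\tau]$ over $[t,t']$. Define

$$
(\mathcal A\varphi)_s=\sum_{j\ge1:\,S_{j-1}<s}\bar\varphi(0,D_j)-\sum_{j\ge1:\,S_j<s}\bar\varphi(T_j,D_j).
$$

Fix predictable features $F^1,F^2,\dots$ with $|F^l|\le2^{-l}$, whose span is dense in $L^2$ of every finite measure on the predictable $\sigma$-field of the observed history. Section 2.4 gives a choice. For $w=(\varphi,\alpha)\in\mathcal G=L^2[0,\tau]\oplus\ell^2$, set

$$
H^w_s=\varphi(B(s))-(\mathcal A\varphi)_s+\sum_l\alpha_l\Big\{(C-s)F^l_s-\int_0^sF^l_x\,dx\Big\}. \tag{3}
$$

Lemma 2 shows that $H^w$ is balanced.

Fix the mark of interest $v$. We estimate $\theta_0=(r_0,\beta_0)$, where $\beta_0=\beta(v)$ and $r_0=1/\lambda_0(\cdot,v)$, scaled so that $\int_0^\tau r_0=1$. For continuous marks, let $K_h(x)=K(x/h)/h$ and $\nu_0=\int K^2$. For finite marks, let $K_h(u-v)=1(u=v)$ and $h=\nu_0=1$. In both cases put $n_h=nh/\nu_0$.

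Let $\mathcal S_n$ consist of the piecewise quadratics, not necessarily continuous, on $d$ equal cells of $[0,\tau]$. Let $\mathcal G_n=\mathcal S_n\oplus\mathbb R^d\subset\mathcal G$. Define each patient's moment vector $U(r,\beta)\in\mathcal G_n$ by

$$
\langle w,U(r,\beta)\rangle=\sum_{j=1}^M K_h(V_j-v)\,H^w_{S_j}\,r(T_j)\,e^{-\beta^{\mathsf T}X_j},\qquad w\in\mathcal G_n,
$$

and let $\bar U$ be its sample mean. The estimator has two steps.

1. Let $\tilde\theta=(\tilde r,\tilde\beta)$ minimize $\|\bar U(r,\beta)\|$ over $r\in\mathcal S_n$ with $\int r=1$ and over $\beta$ in a compact convex set $\mathcal B$.

2. Let $\hat J$ be the derivative of $\bar U$ at $\tilde\theta$, restricted to $\Theta_n=\{(a,b)\in\mathcal S_n\times\mathbb R^p:\int a=0\}$. Put $\hat\Omega=\frac{h}{n\nu_0}\sum_iU_i(\tilde\theta)^{\otimes2}$. In orthonormal coordinates, define
$$
\hat\theta=\tilde\theta-\{\hat J^{\mathsf T}(\hat\Omega+\varepsilon_n)^{-1}\hat J\}^{-1}\hat J^{\mathsf T}(\hat\Omega+\varepsilon_n)^{-1}\bar U(\tilde\theta). \tag{4}
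$$

We write $\hat\beta(v)$ for the $\beta$-component of $\hat\theta$, and $\hat\Sigma(v)$ for the $\beta$-block of $\{\hat J^{\mathsf T}(\hat\Omega+\varepsilon_n)^{-1}\hat J\}^{-1}$.

### 2.3 Identification, Asymptotic Results and Statistical Inference

Define the frailty-weighted law $Q_v(E)=\mathbb E[\gamma(v)1_E]/\mathbb E\gamma(v)$. It has the same null sets as the true law $P$.

**Regularity Conditions**

**(C1)** The covariates are uniformly bounded, $\beta$ is measurable, $\lambda_0$ is positive and measurable, and $P(C=\tau,M=0)>0$.

**(C2)** For each $b\ne0$, put $y_j=b^{\mathsf T}X_j$. Let $y^+$ and $y^-$ be the essential supremum and infimum of $y_j$ over all observed gaps. There are $t_0,\eta>0$ with the following property. For every $\epsilon>0$ and each sign, there are an index $j$ and an event $E^\pm\in\mathcal H_{S_{j-1}}$ of positive probability such that:

- on $E^\pm$, we have $S_{j-1}+t_0+\eta\le C$ and $|y_j-y^\pm|\le\epsilon$;
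- $Q_v(T_j>t_0\mid E^\pm)\ge\eta$;
- for at least one sign, $Q_v(T_j\le t_0,\ |y_{j+1}-y^\pm|\ge\eta\mid E^\pm)\ge\eta$.

**(C3)** The functions $\lambda_0$ and $\beta$ are continuous, $\lambda_0(\cdot,v)\in C^3[0,\tau]$, and $\beta(v)\in\mathcal B$. There is an $\mathcal F_0$-measurable $\Gamma\ge1$, with all moments finite, such that $\sup_u\gamma(u)\le\Gamma$. For finite marks, the frailty is time-constant. For continuous marks, $v\in(0,1)$, and near $v$ the functions $\lambda_0(t,\cdot)$, $\beta$ and $\gamma/\Gamma$ have two uniformly bounded derivatives.

**(C4)** We take $d\asymp(nh)^{1/5}$ and $\varepsilon_n=1/\log n$. For continuous marks, $K$ is a continuous symmetric density supported on $[-1,1]$, and $h\asymp n^{-\zeta}$ with $1/5<\zeta<1$.

Condition (C2) is the identifying condition. It says that both extremes of each covariate index are approached with follow-up to spare, and that at least one of them can be left. Conditions (C3) and (C4) are used for estimation.

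**Theorem 1 (Sharp Identified Set):** Suppose (1) holds. Let $\lambda_0^*>0$ and $\beta^*$ be measurable, with corresponding factor $\rho^*$. Some model of the form (1) with these parameters generates the same observed law if and only if

$$
\rho_s(u)/\rho^*_s(u)=\mathbb E_{Q_u}[W(u)\mid\mathcal H_s]\quad\text{for almost all }(s,u,\omega)\text{ with }s\le C, \tag{5}
$$

for some jointly measurable family of positive, $\mathcal H_\tau$-measurable, $Q_u$-integrable variables $W(u)$.

**Theorem 2 (Point Identification):** Suppose (C1) holds and (C2) holds for almost every $v$. Then, up to null sets, the observed law determines $\beta(v)$, and it determines $\lambda_0(t,v)$ up to a factor depending only on $v$.

Suppose also that the frailty is time-constant, and fix a scale for which $\inf\rho>0$. Then, for measurable $\phi$ with $0\le\phi\le\inf\rho$,

$$
\mathbb E\Big[\exp\Big\{-C\!\int\phi(u)\gamma(u)\,du\Big\}\Bigm|\mathcal H_0\Big]
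=\mathbb E\Big[\prod_{j=1}^M\Big\{1-\frac{\phi(V_j)}{\rho_{S_j}(V_j)}\Big\}\Bigm|\mathcal H_0\Big]. \tag{6}
$$

Among time-constant models, this identifies the conditional law of the random measure $\gamma(u)\,du$ given $\mathcal H_0$.

Under the second set of assumptions, dosing policies can therefore be evaluated despite unmeasured confounding. If (1) remains valid when the covariates are set by a new rule based on the observed history, the law of the resulting refill process is identified.

To state the limit theory, let $\mathcal L$ be the Hilbert space of $\mathcal H$-predictable processes with

$$
\langle f,g\rangle_{\mathcal L}=\mathbb E\Big[\gamma(v)\int_0^Cf_sg_s\,ds\Big].
$$

Let $\mathcal M$ be the closure in $\mathcal L$ of the bounded $(\mathcal H,Q_v)$-martingales, taken in their left-continuous versions. Define the matrix $I(v)$ by

$$
b^{\mathsf T}I(v)b=\inf_{a\in L^2[0,\tau],\ m\in\mathcal M}\ \mathbb E\int_0^C\{b^{\mathsf T}X(s)-a(B(s))-m_s\}^2\,\gamma(v)\rho_s(v)\,ds. \tag{7}
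$$

Without $m$, this is the Cox information with the frailty observed. Frailty and feedback thus remove the part of the covariate process that a martingale can imitate.

**Theorem 3 (Asymptotic Normality):** Under (C1)–(C4), $I(v)$ is positive definite and

$$
\sqrt{n_h}\,\{\hat\beta(v)-\beta(v)\}\xrightarrow{d}N(0,I(v)^{-1}),\qquad \hat\Sigma(v)\xrightarrow{p}I(v)^{-1}.
$$

Moreover, $\|\tilde r-r_0\|_{L^2}=O_p((nh)^{-2/5})$.

**Theorem 4 (Efficiency):** Suppose (C1)–(C4) hold, the true frailty is time-constant, and $\Gamma$ is nonrandom. Fix $c\in\mathbb R^p\setminus\{0\}$ and $\eta>0$. There are contiguous alternatives $P_{n,z}$, $z\in\mathbb R$, in model (1), with $P_{n,0}=P$ and coefficients $\beta_{n,z}$, for which the following holds. Put $\bar\beta_{n,z}=\int K_h(u-v)\beta_{n,z}(u)\,du$. Then every estimator sequence $\check\beta_n$ satisfies

$$
\sup_{A\subset\mathbb R\text{ finite}}\ \liminf_n\ \max_{z\in A}\ n_h\,\mathbb E_{n,z}\{c^{\mathsf T}(\check\beta_n-\bar\beta_{n,z})\}^2\ \ge\ c^{\mathsf T}I(v)^{-1}c-\eta .
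$$

Under each of these alternatives, $\sqrt{n_h}\,c^{\mathsf T}\{\hat\beta(v)-\bar\beta_{n,z}\}\xrightarrow{d}N(0,c^{\mathsf T}I(v)^{-1}c)$.

For finite marks, $\bar\beta_{n,z}=\beta_{n,z}(v)$, so this is the usual semiparametric bound. For continuous marks, it is the bound for the kernel-averaged coefficient at the chosen bandwidth.

### 2.4 Model Implementation

For fixed $\beta$, the first step is linear least squares in $r$, so only a $p$-dimensional search is required. The second step is explicit. Wald intervals use the covariance matrix $\hat\Sigma(v)/n_h$. Neither the frailty law nor the dosing rule is fitted.

To obtain the features, map $s$ and each recorded variable injectively into $[0,1]$. For each $j\ge0$, list the monomials in the variables available after $j$ events, multiplied by the indicator that exactly $j$ events precede $s$. Enumerate all these functions and multiply the $l$th by $2^{-l}$. Their span is dense by the Stone–Weierstrass theorem. The limit in Theorem 3 does not depend on this choice.

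## 3 Analytical Examples

### 3.1 Designs That Identify the Dose Effect

Suppose the covariate takes finitely many values, each of which occurs at entry among patients with $C=\tau$. Suppose also that $\lambda_0$ and $\beta$ are bounded and $\gamma\le\Gamma$. Then (C2) says that, for each $b\ne0$, the largest or smallest value of $b^{\mathsf T}X$ is left with positive probability. This is a property of the observed law.

In particular, the effect of a binary dose is then identified if and only if the dose changes with positive probability. If it never changes, the frailty absorbs its effect.

For continuous covariates, suppose that $\gamma$ and $\rho$ lie between positive constants, so that $Q_v$ and $P$ are comparable. Then (C2) holds with $j=1$ and $t_0=\tau/2$ under two conditions:

- Given $C=\tau$, the support of $X_1$ contains that of every $X_j$.
- Given $X_1$, $C=\tau$ and $T_1\le\tau/2$, the law of $X_2$ dominates a fixed nonzero measure that is not concentrated on a hyperplane.

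### 3.2 A Design That Does Not

With three doses, within-patient variation is no longer enough. Take a single mark, $\lambda_0=1$, $C=\tau$, $X_1=0$ and $\beta=0$. Let the time-constant frailty equal 1 or 2 with equal probability.

The dose can change only at the first event. Given $T_1=t$, a patient with frailty 1 moves to dose $+1$ with probability $e^{-t}$. A patient with frailty 2 moves to dose $-1$ with probability $1/2$. Both moves have subdensity $e^{-2t}/2$. Afterwards, the event rate is 1 at dose $+1$ and 2 at dose $-1$.

Now exchange the two destinations and set $\beta=-\log2$. The subdensities and the later event rates are unchanged, so the observed law is the same. This remains true if we add patients who enter at $\pm1$ and stay there, with suitably rescaled frailties. The last requirement of (C2) therefore cannot be dropped, even for time-constant frailty.

### 3.3 Recovery over Calendar Time

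Patients recover while their doses are tapered. The next result shows that a common time trend cannot imitate a dose effect.

**Proposition 1 (Two Time Scales):** In (1), allow any continuous positive baseline $\lambda_0(s,B(s),u)$. Suppose $\beta$ is bounded, $\gamma\le\Gamma$ as in (C3), and the covariate takes finitely many values. Suppose that for almost every $v$ and each $b\ne0$ there is $\eta>0$ such that both events $E^\pm=\{y_1=y^\pm,\ C>\eta\}$ have positive probability and, for one sign,

$$
\limsup_{t\downarrow0}\ t^{-1}Q_v(T_1\le t,\ y_2\ne y_1\mid E^\pm)>0.
$$

Then $\beta(v)$ is identified for almost every $v$.

## 4 Discussion

The effect of a dose on later refills can be separated from patient heterogeneity without a model for how doses are chosen. No external instrument is needed, and there is no loss in convergence rate. The coefficients are patient-specific, unlike the population-average coefficients of Yang et al. (2025). Effects of fixed characteristics such as smoking enter through the law of the frailty given $Z$, which (6) identifies when the frailty is time-constant.

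Several questions remain open. The alternatives in Theorem 4 have martingale frailties. If the frailty is known to be time-constant, further moment restrictions hold, and we have not determined the bound for that submodel. Proposition 1 gives identification but no estimator, and dropout triggered by the event history is not covered. Our results are asymptotic, and we report no simulations or data analysis. Performance may be poor when doses rarely change, since $I(v)$ can then be close to singular.

# Supplementary Materials

## S1 Proofs of Theorems 1 and 2

Write $Q=Q_v$, and let $\tilde N$ be $N$ minus its $\mathcal F$-compensator. We use the innovation theorem, stochastic exponentials and Girsanov's theorem for marked point processes (Brémaud, 1981).

### S1.1 Proof of Theorem 1 (Sharp Identified Set)

Put $\hat\gamma_s(u)=\mathbb E[\gamma(u)\mid\mathcal H_s]$. By the innovation theorem, the $\mathcal H$-intensity of $N$ is $\hat\gamma_{s-}(u)\rho_s(u)$. The observed law determines this intensity up to null sets.

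If a second model has the same observed law, then $\rho_s/\rho_s^*=\hat\gamma^*_s/\hat\gamma_s$ almost everywhere on $\{s\le C\}$. The density process of $Q_u$ on $\mathcal H$ is proportional to $\hat\gamma_s(u)$. Bayes' formula therefore gives (5) with $W(u)=\hat\gamma^*_\tau(u)/\hat\gamma_\tau(u)$.

Conversely, suppose (5) holds. Take $\mathcal F^*=\mathcal H$ and $\gamma^*(u)=\hat\gamma_\tau(u)W(u)$. Then $\mathbb E[\gamma^*(u)\mid\mathcal H_s]\,\rho^*_s(u)=\hat\gamma_s(u)\rho_s(u)$ almost everywhere. Hence the observed law satisfies (1) with the starred parameters. ∎

### S1.2 Proof of Theorem 2 (Point Identification)

Say that a process *has a martingale version* if, for every $\epsilon'>0$, it agrees $ds\times Q$-almost everywhere on $\{s\le C-\epsilon'\}$ with a càdlàg $(\mathcal H,Q)$-martingale on $[0,\tau]$.

**Lemma 1 (Maximum Principle).** Assume (C1) and (C2). Let $a$ be measurable and $b\in\mathbb R^p$. Let $f_s$ be either $a(B(s))+b^{\mathsf T}X(s)$, or $a(B(s))e^{b^{\mathsf T}X(s)}$ with $a$ not almost everywhere zero. If $f$ has a martingale version, then $b=0$ and $a$ is almost everywhere constant.

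*Proof.* On the event $\{C=\tau,M=0\}$, which has positive probability, $B(s)=s$ and $X(s)=X_1$. So $a$ agrees almost everywhere with a càdlàg function on $[0,\tau)$, which we use from now on. The right-continuous version of $f$ then equals the martingale at every $s<C-\epsilon'$, almost surely.

In the additive case, put $\psi(y)=a(0)+y$ and $g(y)=1$. In the multiplicative case, put $\psi(y)=a(0)e^y$ and $g(y)=e^y$, changing the sign of $a$ if necessary so that $a(0)\ge0$. At age $t$ of gap $j$, the process equals $\psi(y_j)+\{a(t)-a(0)\}g(y_j)$.

Let $E\in\mathcal H_{S_{j-1}}$ have positive probability, with $S_{j-1}+t<C-\epsilon'$ on $E$. Optional stopping at $S_{j-1}$ and $S_j\wedge(S_{j-1}+t)$ gives

$$
\{a(t)-a(0)\}\,\mathbb E_Q[g(y_j)1(T_j>t)\mid E]
=\mathbb E_Q[\{\psi(y_j)-\psi(y_{j+1})\}1(T_j\le t)\mid E]. \tag{8}
$$

Suppose that $b\ne0$ and $\psi\not\equiv0$. Then $\psi$ is strictly increasing and Lipschitz on $[y^-,y^+]$. Apply (8) with $t=t_0$ and the events of (C2). The expectation on the left is bounded away from zero, uniformly in $\epsilon$.

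For $E^+$ the right side is at least $-O(\epsilon)$, so $a(t_0)\ge a(0)$. For $E^-$ it is at most $O(\epsilon)$, so $a(t_0)\le a(0)$. The right side therefore vanishes for both events. But for the sign in the last part of (C2), its absolute value is at least a fixed positive constant minus $O(\epsilon)$. This is a contradiction for small $\epsilon$.

Thus $b=0$ or $\psi\equiv0$, and in either case the right side of (8) is always zero. Taking $j=1$ and $E=\{C=\tau\}$ gives $a(t)=a(0)$ for all $t<\tau$. The case $\psi\equiv0$ would now force $a\equiv0$, which is excluded. ∎

For an observationally equivalent pair,

$$
\rho_s(v)/\rho^*_s(v)=a(B(s))e^{b^{\mathsf T}X(s)},\qquad a=\lambda_0(\cdot,v)/\lambda_0^*(\cdot,v),\quad b=\beta(v)-\beta^*(v).
$$

Theorem 1 and Lemma 1 give the first assertion of Theorem 2.

For time-constant frailty, the stochastic exponential of $-\iint\phi(u)\rho_s(u)^{-1}\tilde N(ds,du)$ is

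$$
\prod_{S_j\le s}\Big\{1-\frac{\phi(V_j)}{\rho_{S_j}(V_j)}\Big\}\ \exp\Big\{(s\wedge C)\int\phi\gamma\,du\Big\}.
$$

This local martingale is bounded by a finite $\mathcal F_0$-measurable variable. Its terminal value therefore has conditional mean one given $\mathcal F_0$, which proves (6).

For any bounded $\phi\ge0$, the conditional Laplace transform of $\int\phi\gamma\,du$ is analytic on $(0,\infty)$, and (6) gives it on an interval. It is therefore determined everywhere. The Laplace functional determines the law of a random measure. ∎

### S1.3 Proof of Proposition 1 (Two Time Scales)

The proof of Theorem 1 does not use the form of $\rho$. For an equivalent model, $a(s,B(s))e^{b^{\mathsf T}X(s)}$ therefore has a martingale version, where $a$ is continuous and positive and $b=\beta(v)-\beta^*(v)$.

Suppose $b\ne0$. We have $Q(T_1\le t\mid E^\pm)=O(t)$, because $\mathbb E\Gamma^2<\infty$. Optional stopping at $t\wedge S_1$ and continuity of $a(\cdot,0)$ give

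$$
\{a(t,t)-a(0,0)\}e^{y^\pm}Q(T_1>t\mid E^\pm)
=a(0,0)\,\mathbb E_Q[(e^{y^\pm}-e^{y_2})1(T_1\le t)\mid E^\pm]+o(t).
$$

The expectation is nonnegative for $E^+$ and nonpositive for $E^-$. Hence $a(t,t)-a(0,0)=o(t)$, and both expectations are $o(t)$. Since $y_2$ takes finitely many values, this contradicts the hypothesis. ∎

## S2 Proofs of Theorems 3 and 4

Write $\rho_s=\rho_s(v)$, which is bounded above and away from zero, and put $\|f\|_\rho^2=\langle f,\rho f\rangle_{\mathcal L}$. The symbol $\Pi_n$ denotes orthogonal projection onto $\mathcal G_n$ or $\mathcal S_n$. These projections converge strongly to the identity. Constants in $\lesssim$ do not depend on $n$, and smoothing errors are zero for finite marks.

### S2.1 Preliminary Lemmas

Put $Y=\sum_jK_h(V_j-v)$. The intensity is at most a constant times $\Gamma$. Given $\mathcal F_0$, we can therefore embed $N$ in a Poisson process of that rate (Brémaud and Massoulié, 1996). Poisson moment formulas give

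$$
\mathbb E[\Gamma^k(M+1)^k]<\infty,\qquad \mathbb E[\Gamma^k(M+1)^kY^l]\lesssim h^{1-l},\qquad k,l\ge1. \tag{9}
$$

**Lemma 2 (Instruments).**

1. The orthogonal complement of $\mathcal M$ in $\mathcal L$ is the set of balanced processes.
2. Every element of $\mathcal M$ has a martingale version.
3. The map $w\mapsto H^w$ is bounded from $\mathcal G$ into $\mathcal M^\perp$ and has dense range.

*Proof.* (1) If $m_s=\mathbb E_Q[W\mid\mathcal H_{s-}]$, then $\langle H,m\rangle_{\mathcal L}=\mathbb E[\gamma(v)W\int_0^CH_s\,ds]$. This vanishes for all bounded $\mathcal H_\tau$-measurable $W$ exactly when $H$ is balanced.

(2) Since $C$ is $\mathcal H_0$-measurable, Jensen's inequality gives, for a bounded martingale $m$,

$$
\epsilon\,\mathbb E_Q[1(C>\epsilon)m_{C-\epsilon}^2]\le\mathbb E_Q\int_0^Cm_s^2\,ds.
$$

So if $m^k$ is Cauchy in $\mathcal L$, the martingales $1(C>\epsilon)m^k_{s\wedge(C-\epsilon)}$ converge to a square-integrable martingale.

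(3) Since $D_j-T_j=C-S_j$,

$$
\int_0^C(\mathcal A\varphi)_s\,ds=\sum_{j\le M+1}\int_0^{D_j}\varphi-\sum_{j\le M}\int_{T_j}^{D_j}\varphi=\int_0^C\varphi(B(s))\,ds.
$$

The expression in braces in (3) is the derivative of $(C-s)\int_0^sF^l$. Hence $H^w$ is balanced.

Each term of $\mathcal A$ maps $\varphi$ to its average over an interval, times the indicator of another interval of the same length. This is a rank-one operator of norm one. So $\mathcal A:L^2[0,\tau]\to L^2[0,C]$ has Hilbert–Schmidt norm at most $2M+1$. Also, $\int_0^C\varphi(B(s))^2ds\le(M+1)\|\varphi\|^2$, and $\|\varphi\|_\infty\lesssim\sqrt d\,\|\varphi\|$ on $\mathcal S_n$. Therefore

$$
\int_0^C(H^w_s)^2ds\lesssim(M+1)^2\|w\|^2\quad(w\in\mathcal G),\qquad
\sup_s|H^w_s|\lesssim\sqrt d\,(M+1)\|w\|\quad(w\in\mathcal G_n). \tag{10}
$$

With (9), this proves boundedness.

For density, let $H\in\mathcal L$ be balanced. If $C\le2\epsilon$, replace it by zero. Otherwise keep it up to $C-2\epsilon$, replace it by $-\epsilon^{-1}\int_0^{C-2\epsilon}H$ on $(C-2\epsilon,C-\epsilon]$, and set it to zero afterwards. The result is predictable and balanced. By balance and the Cauchy–Schwarz inequality, the inserted piece has squared integral at most $2\int_{C-2\epsilon}^CH^2$. So these modifications converge to $H$ as $\epsilon\downarrow0$.

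For a modified $H$, the process $F_s=\frac{d}{ds}\{(C-s)^{-1}\int_0^sH\}$ belongs to $\mathcal L$, and $H_s=(C-s)F_s-\int_0^sF$. Approximating $F$ by finite combinations of the features completes the proof. ∎

Define the population moment $G$ and its derivative $J$ at $\theta_0$ by

$$
\langle w,G(r,\beta)\rangle=\big\langle H^w,\tfrac r{r_0}(B)\,e^{(\beta_0-\beta)^{\mathsf T}X}\big\rangle_{\mathcal L},\qquad
\langle w,J(a,b)\rangle=\big\langle H^w,\tfrac a{r_0}(B)-b^{\mathsf T}X\big\rangle_{\mathcal L}.
$$

The map $G$ is bounded and linear in $r$, and smooth in $\beta$ in operator norm. Also $G(\theta_0)=0$. Lemmas 1 and 2 give two uniqueness statements:

- If $G(r,\beta)=0$ and $r\ne0$, then $\beta=\beta_0$ and $r$ is a multiple of $r_0$.
- If $J(a,b)=0$ and $\int a=0$, then $(a,b)=0$.

Put $\theta_n=(\Pi_nr_0,\beta_0)$. Then $\int\Pi_nr_0=1$ and $\|\Pi_nr_0-r_0\|_\infty\lesssim d^{-3}$.

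**Lemma 3 (Stability).** For all large $n$,

$$
\|\Pi_nJ(a,b)\|\gtrsim\|a\|+|b|\quad\text{on }\Theta_n, \tag{11}
$$

and, for all $\theta=(r,\beta)\in\mathcal S_n\times\mathcal B$ with $\int r=1$,

$$
\|\Pi_n\{G(\theta)-G(\theta_n)\}\|\gtrsim\|\theta-\theta_n\|. \tag{12}
$$

*Proof.* We first prove a compactness property: if $r^n\in\mathcal S_n$ is bounded, $\beta^n\to\beta$, and $\Pi_nG(r^n,\beta^n)$ converges, then a subsequence of $r^n$ converges in norm.

By (3), the $L^2[0,\tau]$-component of $G(r,\beta)$ is $\pi_\beta r-\mathcal T_\beta r$, where

$$
\pi_\beta(t)=r_0(t)^{-1}\,\mathbb E\Big[\gamma(v)\sum_{j\le M+1}1(T_j\wedge D_j\ge t)\,e^{(\beta_0-\beta)^{\mathsf T}X_j}\Big].
$$

This function is bounded above by (9), and away from zero by (C1). The operator $\mathcal T_\beta$ arises from $\mathcal A$. It is the expectation of operators with Hilbert–Schmidt norm $\lesssim\Gamma(M+1)^{3/2}$, so it is compact.

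Pass to a subsequence with $r^n\to r$ weakly. Then $\mathcal T_{\beta^n}r^n$ converges in norm. Hence so does $\Pi_n(\pi_\beta r^n)$, and its limit must be its weak limit $\pi_\beta r$. It follows that

$$
\langle\pi_\beta r^n,r^n\rangle=\langle\Pi_n(\pi_\beta r^n),r^n\rangle\to\langle\pi_\beta r,r\rangle .
$$

Together with weak convergence, this gives $r^n\to r$ in norm.

If (11) fails, there are unit vectors $(a^n,b^n)\in\Theta_n$ with $\Pi_nJ(a^n,b^n)\to0$ and $b^n\to b$ along a subsequence. Then $\Pi_nG(a^n,\beta_0)=\Pi_nJ(a^n,0)$ converges. Compactness gives a unit vector $(a,b)$ with $\int a=0$ and $J(a,b)=0$, contradicting uniqueness.

If (12) fails, take $\theta^n=(r^n,\beta^n)$ along which the ratio of its two sides tends to zero and $\beta^n$ converges. If $\|r^n\|\to\infty$ along a subsequence, compactness applied to $r^n/\|r^n\|$ gives a zero of $G$ with $\|r\|=1$ and $\int r=0$. This is impossible.

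So $r^n$ is bounded and $\Pi_nG(\theta^n)\to0$. By compactness and uniqueness, $\theta^n\to\theta_0$ along a subsequence. Continuous differentiability now gives $\Pi_nJ(\theta^n-\theta_n)=o(\|\theta^n-\theta_n\|)$, which contradicts (11). ∎

### S2.2 Proof of Theorem 3 (Asymptotic Normality)

We express all rates through $d$, using $\sqrt{nh}\asymp d^{5/2}$. For continuous marks, both $h$ and $h^2d^{5/2}$ tend to zero as powers of $n$.

**Step 1: Positive information.** Letting $n\to\infty$ in (11) gives $\|J(a,b)\|\gtrsim|b|$ whenever $\int a=0$. Every function in $L^2[0,\tau]$ is a constant plus $a/r_0$ for such an $a$, and constants lie in $\mathcal M$. For $m\in\mathcal M$, Lemma 2 gives

$$
\|J(a,b)\|\lesssim\|b^{\mathsf T}X-(a/r_0)(B)-m\|_\rho .
$$

So $I(v)$ is positive definite.

**Step 2: Empirical bounds.** By (10),

$$
\|U(r,\beta)\|\lesssim\sqrt d\,(M+1)Y\|r\|_\infty. \tag{13}
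$$

On $\mathcal S_n$, the operator $r\mapsto U(r,\beta)$ is a sum of rank-one operators, one per event. Its Hilbert–Schmidt norm is $\lesssim d(M+1)Y$. By (9), its centered sample mean has root mean square Hilbert–Schmidt norm $O(d/\sqrt{nh})$.

To make this uniform in $\beta$, expand $e^{-\beta^{\mathsf T}X_j}$ in its power series and apply the bound to each coefficient. The resulting series converges uniformly on $\mathcal B$, as do its derivatives.

A Taylor expansion in the mark, with (C3), the symmetry of $K$ and the first bound in (10), gives

$$
\|\mathbb EU(r,\beta)-\Pi_nG(r,\beta)\|\lesssim h^2\|r\|.
$$

The same holds for derivatives in $\beta$. In operator norm on $\mathcal S_n$ we therefore have

$$
\sup_{\beta\in\mathcal B}\big\|\partial_\beta^k\{\bar U(\cdot,\beta)-\Pi_nG(\cdot,\beta)\}\big\|=O_p(d^{-3/2}),\qquad k=0,1,2. \tag{14}
$$

For the fixed functions $r_0$ and $\Pi_nr_0-r_0$, the bias bound, (9) and (13) give

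$$
\|\bar U(\theta_0)\|=O_p(d^{-2}),\qquad\|\bar U(\theta_n)-\bar U(\theta_0)\|=O_p(d^{-3}). \tag{15}
$$

**Step 3: The first-step estimator.** By (12) and (14), with probability tending to one,

$$
\|\bar U(\theta)-\bar U(\theta_n)\|\gtrsim\|\theta-\theta_n\|
$$

for all feasible $\theta$. A minimizer thus exists, and $\|\bar U(\tilde\theta)\|\le\|\bar U(\theta_n)\|$. By (15),

$$
\|\tilde\theta-\theta_n\|=O_p(d^{-2}),\qquad\|\tilde r-r_0\|_\infty=O_p(d^{-3/2}). \tag{16}
$$

This proves the rate for $\tilde r$. With (14), it also gives $\|\hat J-\Pi_nJ\|=O_p(d^{-3/2})$ on $\Theta_n$.

**Step 4: The covariance operator.** Define $\Omega$ and $\Omega_n$ by

$$
\langle w,\Omega w\rangle=\langle H^w,H^w/\rho\rangle_{\mathcal L},\qquad \Omega_n=(h/\nu_0)\,\mathbb E\,U(\theta_0)^{\otimes2}.
$$

Separate the martingale and compensator parts:

$$
\langle w,U(\theta_0)\rangle=\iint K_h(u-v)\frac{H^w_s}{\rho_s}\tilde N(ds,du)+R(w). \tag{17}
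$$

For finite marks, $R(w)=\gamma(v)\int_0^CH^w_s\,ds=0$, and the martingale isometry gives $\Omega_n=\Pi_n\Omega\Pi_n$. For continuous marks, $\mathbb ER(w)^2\lesssim\|w\|^2$ by (9) and (10). The isometry then gives $\|\Omega_n-\Pi_n\Omega\Pi_n\|=O(\sqrt h)$.

By (9) and (13), the sample version of $\Omega_n$ at $\theta_0$ has Hilbert–Schmidt error $O_p(d/\sqrt{nh})$. By (10) and (16),

$$
\frac hn\sum_i\|U_i(\tilde\theta)-U_i(\theta_0)\|^2
\lesssim d\,(\|\tilde r-r_0\|_\infty+|\tilde\beta-\beta_0|)^2\,\frac hn\sum_i(M_i+1)^2Y_i^2=O_p(d^{-2}).
$$

Since $\|\Omega_n\|=O(1)$, the Cauchy–Schwarz inequality gives $\|\hat\Omega-\Omega_n\|=O_p(d^{-1})$.

**Step 5: Linearization.** Fix $c\ne0$. Let $w_n$ attain

$$
\sigma_n^2=\min\big\{\langle w,(\Omega_n+\varepsilon_n)w\rangle:\ w\in\mathcal G_n,\ \langle w,J(a,b)\rangle=c^{\mathsf T}b\text{ for all }(a,b)\in\Theta_n\big\}. \tag{18}
$$

By (11), there is a feasible vector of bounded norm. So $\sigma_n^2=O(1)$ and $\|w_n\|^2=O(\log n)$.

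Let $\hat w$ solve (18) with $\hat\Omega$ and $\hat J$ in place of $\Omega_n$ and $J$. Explicitly,

$$
\hat w=(\hat\Omega+\varepsilon_n)^{-1}\hat J\{\hat J^{\mathsf T}(\hat\Omega+\varepsilon_n)^{-1}\hat J\}^{-1}(0,c),
$$

and the minimum is $c^{\mathsf T}\hat\Sigma(v)c$. The first inverse has norm at most $\log n$, and the second is $O_p(1)$ by (11). The identity $A^{-1}-A'^{-1}=A^{-1}(A'-A)A'^{-1}$ and Steps 3 and 4 give

$$
\|\hat w-w_n\|=O_p(d^{-1}\log^3n),\qquad c^{\mathsf T}\hat\Sigma(v)c=\sigma_n^2+o_p(1).
$$

By (4), the constraint on $\hat w$, and a Taylor expansion using (14)–(16),

$$
\begin{aligned}
c^{\mathsf T}\{\hat\beta(v)-\beta_0\}&=\langle\hat w,\hat J(\tilde\theta-\theta_n)-\bar U(\tilde\theta)\rangle\\
&=-\langle\hat w,\bar U(\theta_n)\rangle+O_p(d^{-4}\log n)\\
&=-\langle w_n,\bar U(\theta_0)\rangle+O_p(d^{-3}\log^3n).
\end{aligned} \tag{19}
$$

The remainder is $o_p(n_h^{-1/2})$.

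**Step 6: The limiting variance.** Put $b=I(v)^{-1}c$ and $\sigma^2=c^{\mathsf T}I(v)^{-1}c$.

For a lower bound, take $a\in C^1[0,\tau]$ and $m\in\mathcal M$. Set $e=b^{\mathsf T}X-a(B)-m$ and $a_1=(a-\int ar_0)\,r_0$. Then $\int a_1=0$ and $\|a_1-\Pi_na_1\|=O(d^{-1})$. By Lemma 2 and the constraint in (18),

$$
-\langle H^{w_n},e\rangle_{\mathcal L}=\langle w_n,J(a_1,b)\rangle\to c^{\mathsf T}b=\sigma^2. \tag{20}
$$

The left side is at most $\langle w_n,\Omega w_n\rangle^{1/2}\|e\|_\rho$. By (7), the infimum of $\|e\|_\rho^2$ over such $a$ and $m$ is $\sigma^2$. With Step 4, this gives $\liminf\langle w_n,\Omega_nw_n\rangle\ge\sigma^2$.

For an upper bound, project $b^{\mathsf T}X$ in the norm $\|\cdot\|_\rho$ onto the closure of $\{a(B)+m\}$. Let $e^*$ be the residual, and put $H^*=-\rho e^*$. Then $H^*\in\mathcal M^\perp$ and $\langle H^*,H^*/\rho\rangle_{\mathcal L}=\sigma^2$. Moreover, for all $(a',b')$,

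$$
\langle H^*,(a'/r_0)(B)-b'^{\mathsf T}X\rangle_{\mathcal L}=b'^{\mathsf T}I(v)b=c^{\mathsf T}b'.
$$

By Lemma 2, choose $w\in\mathcal G$ with $\|H^w-H^*\|_{\mathcal L}\le\epsilon$. The vector $\Pi_nw$ violates the constraint in (18) by a linear functional of norm $O(\epsilon)+o(1)$. By (11), a correction of the same order makes it feasible. Hence $\limsup\sigma_n^2\le\sigma^2+O(\epsilon)$.

Since $\epsilon$ is arbitrary, both $\sigma_n^2$ and $\langle w_n,\Omega_nw_n\rangle$ converge to $\sigma^2$.

**Step 7: The central limit theorem.** The variable $\sqrt{n_h}\langle w_n,\bar U(\theta_0)\rangle$ is a sum of independent terms. Its mean is zero for finite marks and $O(\sqrt{nh^5\log n})=o(1)$ for continuous marks. Its variance tends to $\sigma^2$. By (9) and (13), the fourth moments of the terms sum to

$$
O\big(d^2\log^2n/(nh)\big)=o(1).
$$

Lyapunov's theorem, (19) and the Cramér–Wold device give the normal limit. Steps 5 and 6 give the consistency of $\hat\Sigma(v)$. ∎

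### S2.3 Proof of Theorem 4 (Efficiency)

Keep $b$ and $\sigma^2$ from Step 6. For $a\in C^1[0,\tau]$ and a bounded $\mathcal H_\tau$-measurable $W$, put

$$
f_s=b^{\mathsf T}X(s)-a(B(s)),\qquad m^0_s(u)=\mathbb E_{Q_u}[W\mid\mathcal H_{s-}],\qquad e=f-m^0(v),\qquad\kappa=\|e\|_\rho^2 .
$$

By (7), we can choose $a$ and $W$ so that $\sigma^4/\kappa\ge\sigma^2-\eta$. Let $k(u)=hK_h(u-v)$.

**Step 1: Alternatives within the model.** Consider the complete space of $\mathcal H$-predictable fields $m_s(u)$ bounded by $\|W\|_\infty$, with the essential supremum norm. For small $|\delta|$, define

$$
q^m_s(u)=e^{\delta k(u)f_s}\{1-\delta k(u)m_s(u)\},
$$

$$
L^m=\prod_{j\le M}q^m_{S_j}(V_j)\,\exp\Big\{-\int_0^C\!\!\int(q^m_s(u)-1)\gamma(u)\rho_s(u)\,du\,ds\Big\}.
$$

All intensities are bounded. By Girsanov's theorem, $L^m\cdot P$ is a probability measure under which $N$ has $\mathcal F$-intensity $q^m_s(u)\gamma(u)\rho_s(u)$. Set

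$$
\Phi(m)_s(u)=\frac{\mathbb E[L^m\gamma(u)W\mid\mathcal H_{s-}]}{\mathbb E[L^m\gamma(u)\mid\mathcal H_{s-}]},
$$

using predictable versions. The map $\Phi$ preserves the bound $\|W\|_\infty$.

The factors of $L^m$ with $S_j<s$ cancel from this ratio. Let $L^{m,s}$ be what remains, and let $M'$ count the events in $[s,C]$. For small $|\delta|$,

$$
|L^{m,s}-1|\lesssim|\delta|\,2^{M'},\qquad|L^{m,s}-L^{m',s}|\lesssim|\delta|\,2^{M'}\|m-m'\|_\infty .
$$

Poisson domination gives $\mathbb E[2^{M'}\mid\mathcal F_{s-}]\lesssim1$, and $\gamma(u)$ is $\mathcal F_0$-measurable. So $\Phi$ is a contraction with constant $O(|\delta|)$. Its fixed point $m^\delta$ satisfies $\|m^\delta-m^0\|_\infty=O(|\delta|)$.

Let $P^\delta=L^{m^\delta}\cdot P$ and $q=q^{m^\delta}$. By the innovation theorem and the fixed-point equation, the $\mathcal H$-intensity under $P^\delta$ is

$$
q_s(u)\rho_s(u)\,\mathbb E^\delta[\gamma(u)\mid\mathcal H_{s-}]
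=\rho_s(u)e^{\delta k(u)f_s}\ \mathbb E^\delta\big[\gamma(u)\{1-\delta k(u)W\}\mid\mathcal H_{s-}\big].
$$

The last factor is a positive martingale. Hence $P^\delta$ satisfies (1) with the filtration $\mathcal H$, coefficient $\beta(u)+\delta k(u)b$ and baseline $\lambda_0(t,u)e^{-\delta k(u)a(t)}$.

**Step 2: Local asymptotic normality.** Let $P_{n,z}=P^\delta$ with $\delta=z/\sqrt{nh\nu_0}$, which is defined for all large $n$. Since $\int K_h(u-v)k(u)\,du=\nu_0$,

$$
\sqrt{n_h}\,c^{\mathsf T}(\bar\beta_{n,z}-\bar\beta_{n,0})=z\,c^{\mathsf T}b=z\sigma^2. \tag{21}
$$

Uniformly in $s$ and $u$,

$$
q_s(u)-1=\delta k(u)\{f_s-m^0_s(u)\}+O(\delta^2k(u)).
$$

For continuous marks, (C3) and bounded convergence give $m^0(u)\to m^0(v)$ in $L^2(ds\times P)$ as $u\to v$. The log-likelihood ratio for the $n$ complete histories is therefore

$$
\sum_i\iint(q-1)\,d\tilde N_i-\frac12\sum_i\iint(q-1)^2\,dN_i+O_p(nh|\delta|^3)
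=z\Delta_n-\tfrac12z^2\kappa+o_p(1),
$$

where

$$
\Delta_n=\Big(\frac h{n\nu_0}\Big)^{1/2}\sum_i\iint K_h(u-v)\,e_{i,s}\,\tilde N_i(ds,du).
$$

Indeed, the first sum differs from $z\Delta_n$ by a term whose variance tends to zero, by the martingale isometry. The second sum has mean tending to $z^2\kappa$ and variance $O(nh\delta^4)=o(1)$. Lyapunov's theorem gives $\Delta_n\xrightarrow{d}N(0,\kappa)$. In particular, the alternatives are contiguous.

**Step 3: The bound and its attainment.** We apply the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). Under the expansion above, it bounds below by $x^2/\kappa$ the local minimax quadratic risk for a target whose rescaled shift is $zx$. By (21), the bound is $\sigma^4/\kappa\ge\sigma^2-\eta$. It holds for estimators based on complete histories, and hence for estimators based on the observed data.

Finally, the martingale isometry, (17) and (20) show that the covariance of $-\sqrt{n_h}\langle w_n,\bar U(\theta_0)\rangle$ with $\Delta_n$ is

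$$
-\langle H^{w_n},e\rangle_{\mathcal L}+o(1)\to\sigma^2 .
$$

The pair is jointly asymptotically normal by Lyapunov's theorem. By (19) and Le Cam's third lemma, $\sqrt{n_h}\,c^{\mathsf T}\{\hat\beta(v)-\beta_0\}$ converges under $P_{n,z}$ to $N(z\sigma^2,\sigma^2)$. Since $\bar\beta_{n,0}-\beta_0=o(n_h^{-1/2})$, subtracting (21) completes the proof. ∎
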